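\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\begin{center}
{\Large\bf KamLAND bounds on neutrino transition moments\\[1mm]
without a model of the solar magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Searches for solar antineutrinos have so far limited the product $\mu B$ of a
Majorana transition moment and an unmeasured solar magnetic field. We show
that they also limit $\mu$ itself. The microscopic electric field of the
solar plasma flips the neutrino helicity at a rate fixed by the solar model.

At second order in the moments, for every magnetic field profile and all CP
phases, the $^8$B appearance probability obeys
$P\geq[\,2.1\times10^{12}|\mu_{12}|^2+5.2\times10^{10}\mu_3^2\,]/\mu_B^2$,
where $\mu_3^2=|\mu_{13}|^2+|\mu_{23}|^2$. KamLAND then gives
$|\mu_{12}|<4.1\times10^{-9}\mu_B$ and $\mu_3<2.6\times10^{-8}\mu_B$
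(90\% CL), even for $B=0$. If the field outside $0.2R_\odot$ is arbitrary
and is treated to all orders, the limits are $1.2\times10^{-8}\mu_B$ and
$3.8\times10^{-8}\mu_B$.

For a core field of 600 G, the second-order limits improve on the published
three-flavor precession formula by factors of 2.5 and more than 50. They
remain much weaker than the limits from neutrino scattering and stellar
cooling.
\end{abstract}

\section{Introduction}

KamLAND completed more than twenty years of data taking in 2024
\cite{kl26}. Besides measuring reactor neutrino oscillations, it has set the
most stringent published limit on electron antineutrinos from the Sun. Such
antineutrinos are expected if neutrinos are Majorana particles with
transition magnetic moments: a transverse field turns a neutrino into an
antineutrino of another flavor \cite{sfp}, and mixing gives that state a
$\bar\nu_e$ component.

From the first 145 days of data, Torrente-Lujan \cite{source} obtained an
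appearance probability $P<0.15\%$ (95\% CL). With a layer of chaotic field in
the convective zone this gave $\mu B<2.3\times10^{-21}$ MeV, and
$\mu\leq3.9\times10^{-12}\mu_B$ if $B=50$ kG. The probability limit has since
reached $7.2\times10^{-5}$ in Borexino \cite{borexino} and
$3.5\times10^{-5}$ in KamLAND \cite{kl22}, both at 90\% CL.

The step from $P$ to $\mu$ has remained conditional. Miranda et al.\
\cite{miranda} obtained limits of a few times $10^{-12}\mu_B$ for a turbulent
convective field. Friedland \cite{friedland}, with other field parameters,
concluded that no useful limit followed from the data then available. For
smooth fields, the three-flavor formula of Akhmedov and
Mart\'{\i}nez-Mirav\'e \cite{amm}, which extends Ref.~\cite{ap}, constrains
$\mu_{12}$ times the field at the production point. It has little sensitivity
to $\mu_{13}$ and $\mu_{23}$. Recent studies \cite{recent} also rely on
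precession in a macroscopic field. All these limits disappear as $B\to0$, and
only upper bounds are known for the field in the core.

The aim of this work is to remove that dependence. We use a field whose
strength is known, the Coulomb field of the ions and electrons in the Sun.
Helicity-flip scattering is a well-known process \cite{ve}. It has been
considered for solar neutrinos scattering on electrons \cite{cp}, and for
Dirac neutrinos in supernovae \cite{bm} and in the early universe
\cite{elmfors}. We have not found it included in calculations of the solar
$\bar\nu_e$ flux. Our contributions are to compute that flux for three
flavors and to show that a macroscopic field cannot cancel it, under the
conditions stated below. We do not lower the experimental limit on $P$.

Section 2 derives the conversion rate and the optical depth of the Sun.
Section 3 gives two lower bounds on $P$ and the resulting limits. In Section
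4 we compare them with the limits obtained in models of the magnetic field,
and Section 5 contains our conclusions.

\section{The computation of the antineutrino signal}

\subsection{The KamLAND signal}

For an undistorted $^8$B spectrum, Ref.~\cite{kl22} finds a flux below
$60\ {\rm cm^{-2}s^{-1}}$ at $E>8.3$ MeV, corresponding to
\begin{equation}
P<3.5\times10^{-5}\qquad(90\%\ {\rm CL}).
\label{kl}
\end{equation}
We treat this as a limit on the rate in that window. The mean energy of the
signal events would be close to 10 MeV. We evaluate all coefficients at this
energy, and check in Section 3.1 that they vary slowly.

Let $\varrho$ be the $6\times6$ density matrix of the neutrinos and
antineutrinos leaving the Sun. The mass eigenstates reach the Earth
incoherently, so
\begin{equation}
P=\Tr(W\varrho),\qquad
W=\sum_j w_j|\bar\nu_j\rangle\langle\bar\nu_j|,\qquad w_j=|U_{ej}|^2 .
\end{equation}
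We take $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$,
$|\Delta m^2_{31}|=2.5\times10^{-3}$ eV$^2$, $\sin^2\theta_{12}=0.31$ and
$\sin^2\theta_{13}=0.022$. Then $w=(0.675,\,0.303,\,0.022)$.

Along a ray with direction $\mathbf n$ and length coordinate $s$, the
Hamiltonian is \cite{sfp,friedland}
\begin{equation}
H=H_0+\beta J+\beta^*J^\dagger,\qquad
J=\begin{pmatrix}0&\mu\\0&0\end{pmatrix}.
\end{equation}
Here $H_0$ is the usual block-diagonal Hamiltonian in matter, and $\mu$ is
the complex antisymmetric matrix of transition moments. The field enters
through $\beta=b_x+ib_y$, where
$\mathbf b=\mathbf B_\perp-\mathbf n\times\boldsymbol{\mathcal E}$ and
$\boldsymbol{\mathcal E}$ is the electric field. We work in the mass basis,
absorb the Majorana phases in $\mu$, and write
\[
\mathbf m=(\mu_{13},\mu_{23}),\qquad \mu_3=|\mathbf m| .
\]

\subsection{The microscopic field of the solar plasma}

Write $\beta=\beta_M+\beta_{\rm pl}$, where $\beta_M$ is the macroscopic
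field and $\beta_{\rm pl}$ is the fluctuating field of the plasma charges.
These charges are nonrelativistic, so the neutrino sees a frozen
configuration. We use Heaviside--Lorentz units and define
\[
N=n_e+N_I,\qquad N_I=\sum_{\rm ions}Z^2n_Z,\qquad k_D^2=4\pi\alpha N/T .
\]
In a weakly coupled plasma, the equal-time power spectrum of the charge
density is $4\pi\alpha N q^2/(q^2+k_D^2)$ \cite{raffelt}. By Gauss's law the
spectrum of $\boldsymbol{\mathcal E}$ is $4\pi\alpha N/(q^2+k_D^2)$.

Integrating the field correlation along the ray selects wave vectors with
$\mathbf q\cdot\mathbf n=0$. For these the electric field is transverse to
the ray. Keeping only $q<m_e$, which we call soft collisions, we obtain
\begin{equation}
D\equiv\int ds\,\langle\beta_{\rm pl}(s)\beta^*_{\rm pl}(0)\rangle
=\int_{q<m_e}\frac{d^2q}{(2\pi)^2}\,\frac{4\pi\alpha N}{q^2+k_D^2}
=\alpha N L ,
\label{D}
\end{equation}
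with $L=\ln(1+m_e^2/k_D^2)$. Isotropy gives
$\langle\beta_{\rm pl}\beta_{\rm pl}\rangle=0$. For $q\gg k_D$,
Eq.~(\ref{D}) reproduces the known flip cross section
$d\sigma/dq^2=\alpha Z^2|\mu|^2/q^2$ \cite{ve}, which checks the
normalization.

The correlation length $1/k_D$ is about $2\times10^{-9}$ cm in the core,
while all oscillation lengths are kilometers or more. We can therefore choose
a step that is long compared with the first and short compared with the
others. Expanding the evolution over this step to second order in
$\beta_{\rm pl}$ and averaging, as usual for noise \cite{lb}, gives
\begin{align}
\frac{d\varrho}{ds}={}&-i\,[H_0+\beta_MJ+\beta_M^*J^\dagger,\varrho]
+f(s)\,|\nu_e\rangle\langle\nu_e|\nonumber\\
&+D\left(J^\dagger\varrho J+J\varrho J^\dagger
-\tfrac12\{JJ^\dagger+J^\dagger J,\varrho\}\right).
\label{master}
\end{align}
The function $f$ is the normalized production rate along the ray.

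Soft collisions deflect the neutrino by at most $0.05$ rad, so it stays on
essentially the same ray. They remove at most $m_e/2$ of its energy, and on
average less than $0.04$ MeV.

Hard collisions with ions, $m_e<q<2E$, change the direction but remove less
than $0.22$ MeV at $E=10$ MeV. Their flavor structure is the same as that of
soft collisions. Integrating the cross section above gives the additional
rate coefficient
\begin{equation}
D_h=\alpha N_I\ln(4E^2/m_e^2)=7.33\,\alpha N_I .
\end{equation}
We discard hard collisions with electrons, which can only add antineutrinos.

We next need the flavor content of a flip. Between collisions, and without a
macroscopic field, the evolution is adiabatic. We neglect the matter
correction to the mixing with $\nu_3$, an angle below $0.01$.

Let $u_{1,2}$ and $\bar u_{1,2}$ be the real eigenvectors of the 1--2 blocks
of $H_0$ for neutrinos and antineutrinos. Their mixing angles satisfy
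\[
\tan2\theta_m=\frac{\sin2\theta_{12}}{\cos2\theta_{12}-v},\qquad
\tan2\bar\theta_m=\frac{\sin2\theta_{12}}{\cos2\theta_{12}+v},
\]
where $v=2\sqrt2G_Fn_eE\cos^2\theta_{13}/\Delta m^2_{21}$. The angle
$\omega=\theta_m-\bar\theta_m$ between the two bases is given by
\begin{equation}
\cos2\omega=\frac{1-v^2}{\sqrt{(1-v^2)^2+4v^2\sin^22\theta_{12}}} .
\end{equation}
The matrix elements $M_{ji}$ of $\mu^\dagger$ between the local eigenstates
$\nu_i$ and $\bar\nu_j$ follow from antisymmetry (the first line appears in
Ref.~\cite{friedland}):
\begin{gather}
|M_{12}|=|M_{21}|=|\mu_{12}\cos\omega|,\qquad
|M_{11}|=|M_{22}|=|\mu_{12}\sin\omega|,\nonumber\\
|M_{3i}|=|\mathbf m\cdot u_i|,\qquad
|M_{j3}|=|\mathbf m\cdot\bar u_j|\quad(i,j=1,2),\qquad M_{33}=0 .
\label{M}
\end{gather}

The relative phases of the eigenstates change by hundreds of radians across
the production region. Interference terms therefore average out when we
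integrate over the production and collision points. The neutrino block of
$\varrho$ is diagonal, with populations $p_i$. At the typical production
radius $0.05R_\odot$,
\[
p=(0.079,\,0.899,\,0.022),\qquad
c\equiv p_1+p_2=0.978,\qquad d\equiv p_2-p_1=0.82 .
\]

For later use, give the state $\bar\nu_j$ an arbitrary weight $x_j\geq0$ and
define
\[
h_x=\sum_{i,j}x_j\,p_i\,|M_{ji}|^2 .
\]
Equation (\ref{M}) gives $h_x=A_x|\mu_{12}|^2+\mathbf m^\dagger Q_x\mathbf m$,
with
\begin{align}
A_x&=\tfrac12(x_1+x_2)\,c+\tfrac12(x_1-x_2)\,d\cos2\omega,\label{A}\\
Q_x&=p_3\,(x_1\bar u_1\bar u_1^T+x_2\bar u_2\bar u_2^T)
+x_3\,(p_1u_1u_1^T+p_2u_2u_2^T).\label{Q}
\end{align}
Expand the two terms of $Q_x$ in Pauli matrices. The Bloch vectors of $u_1$
and $\bar u_1$ make an angle $2\omega$, so the smaller eigenvalue is
\begin{equation}
q_x=\tfrac12\left[p_3(x_1+x_2)+x_3c\right]
-\tfrac12\sqrt{y^2+z^2-2yz\cos2\omega},
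\label{q}
\end{equation}
where $y=p_3(x_1-x_2)$ and $z=x_3d$. For all phases of the moments we thus
have
\begin{equation}
h_x\geq A_x|\mu_{12}|^2+q_x\,\mu_3^2 .
\label{h}
\end{equation}

\subsection{The optical depth of the Sun}

Let $\epsilon(r_0)$ be the normalized $^8$B emissivity. The mean track length
of a neutrino in the shell $dr$ is $K(r)\,dr$, where
$K=r^2\int d^3r_0\,\epsilon(r_0)/|\mathbf r-\mathbf r_0|^2$. We take
$\epsilon\propto e^{-r_0^2/a^2}$ with $a=0.05R_\odot$. An angular integration
and an integration by parts give, with $\xi=r/a$,
\[
K=\frac{\xi}{\sqrt\pi}\,{\rm PV}\!\int_{-\infty}^{\infty}
\frac{e^{-t^2}dt}{\xi-t}=2\xi\,e^{-\xi^2}\int_0^\xi e^{t^2}dt .
\]

Let $\rho$ be the density, $X$ the hydrogen mass fraction and $m_u$ the
atomic mass unit. Hydrogen and helium both have $Z^2/A=1$, and heavier
elements have larger values. We therefore underestimate the rates by taking
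\[
N_I=\frac{\rho}{m_u},\qquad N=\frac{3+X}{2}\,\frac{\rho}{m_u} .
\]

\begin{table}[t]
\centering
\begin{tabular}{ccccccr}
\hline
$r/R_\odot$&$\rho$ (g\,cm$^{-3}$)&$X$&$T$ (keV)&$L$&$K$&$\cos2\omega$\\
\hline
0.025&144&0.37&1.33&8.12&0.424&$-0.62$\\
0.05&125&0.45&1.28&8.20&1.076&$-0.56$\\
0.075&105&0.54&1.21&8.30&1.285&$-0.47$\\
0.10&87&0.61&1.13&8.40&1.205&$-0.34$\\
0.15&56&0.68&0.96&8.65&1.070&0.07\\
0.20&35&0.70&0.81&8.95&1.035&0.51\\
0.25&21&0.70&0.68&9.28&1.021&0.80\\
0.30&12&0.71&0.59&9.70&1.014&0.93\\
0.40&3.9&0.71&0.44&10.5&1.008&0.99\\
0.50&1.3&0.71&0.34&11.4&1.005&1.00\\
0.60&0.5&0.71&0.27&12.1&1.004&1.00\\
0.70&0.2&0.73&0.20&12.7&1.003&1.00\\
\hline
\end{tabular}
\caption{Rounded values representative of the standard solar model
\cite{ssm}, and the derived quantities at $E=10$ MeV. The kernel $K$ vanishes
at $r=0$.}
\label{tab}
\end{table}

Simpson's rule applied to Table \ref{tab} gives, in units of
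$R_\odot\,{\rm g\,cm^{-3}}$,
\[
\int\tfrac12(3+X)\rho LK\,dr=298,\qquad \int\rho K\,dr=19.3 .
\]
The region $r<r_*\equiv0.2R_\odot$ contributes 239 to the first integral.
Since $\alpha\mu_B^2=2.495\times10^{-25}$ cm$^2$, one such unit corresponds
to an optical depth of $1.045\times10^{10}(\mu/\mu_B)^2$.

We define two optical depths. In each case, angular brackets denote the
average weighted with the corresponding integrand:
\begin{align}
\tau&=\mu_B^2\int(D+D_h)K\,dr=4.60\times10^{12},&
\langle\cos2\omega\rangle&=-0.086,\label{tau}\\
\tau_*&=\mu_B^2\int_0^{r_*}DK\,dr=2.50\times10^{12},&
\langle\cos^22\omega\rangle_*&=0.18 .\label{taustar}
\end{align}

\section{Analysis and Results}

We bound $P$ from below in two ways. First we work at second order in $\mu$,
as the analytic treatments of Refs.~\cite{miranda,amm,ap} do, and leave the
field profile free. Then we drop the expansion outside the core, where a
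strong field could reconvert the antineutrinos.

\subsection{Analysis at second order in the moments}

Let $S_0$ and $\bar S_0$ be the neutrino and antineutrino propagators
generated by $H_0$. For a neutrino produced at $s_0$, the zeroth-order
neutrino amplitude and the first-order antineutrino amplitude at $s_1$ are
\begin{align*}
\psi&=S_0(s_1,s_0)\,\nu_e,\\
\chi&=-i\int_{s_0}^{s_1}ds\,\beta_M^*(s)\,
\bar S_0(s_1,s)\,\mu^\dagger S_0(s,s_0)\,\nu_e .
\end{align*}
The collision term in Eq.~(\ref{master}) is already of second order, so at
this order it has no cross term with $\beta_M$. Keeping the leading term in
each block, the solution is
\begin{equation}
\varrho(s_1)=\begin{pmatrix}G&C\\C^\dagger&F+R\end{pmatrix},\qquad
\begin{pmatrix}G&C\\C^\dagger&F\end{pmatrix}
=\int ds_0\,f\begin{pmatrix}\psi\\\chi\end{pmatrix}
\begin{pmatrix}\psi\\\chi\end{pmatrix}^{\!\dagger}\geq0 .
\label{blocks}
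\end{equation}
The collisions contribute
\[
R=\int^{s_1}ds\,D\,\bar S_0(s_1,s)\,\mu^\dagger G(s)\,\mu\,
\bar S_0^\dagger(s_1,s).
\]
After the phase averaging of Section 2.2, $G={\rm diag}(p_i)$ at the exit and
$R$ is diagonal, with
\begin{equation}
R_j=\int ds_0\,f(s_0)\int_{s_0}^{s_1}ds\,D\sum_ip_i|M_{ji}|^2 .
\label{R}
\end{equation}

The macroscopic field enters $P$ only through $F$, and $F\geq0$. Hence
\[
P=P_B+P_{\rm pl},\qquad P_B=\sum_jw_jF_{jj}\geq0,\qquad
P_{\rm pl}=\sum_jw_jR_j ,
\]
where $P_{\rm pl}$ does not depend on that field.

Hard collisions are included by replacing $D$ with $D+D_h$. The change of
direction does not matter for two reasons. An antineutrino keeps its
adiabatic label on any outgoing path, and at this order the scattered flux is
spherically symmetric.

Averaging over the rays gives $P_{\rm pl}=\tau\langle h_w\rangle/\mu_B^2$.
For $x=w$, Eqs.~(\ref{A}) and (\ref{q}) become
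\begin{align*}
A_w&=0.478+0.153\cos2\omega,\\
q_w&=0.0215-0.011\sqrt{0.811-0.610\cos2\omega}.
\end{align*}
Equation (\ref{tau}) and the concavity of the square root give
$\langle A_w\rangle=0.465$ and $\langle q_w\rangle\geq0.0113$. By
Eq.~(\ref{h}), for every field profile,
\begin{equation}
\boxed{\;P\geq P_B+2.1\times10^{12}\,\frac{|\mu_{12}|^2}{\mu_B^2}
+5.2\times10^{10}\,\frac{\mu_3^2}{\mu_B^2},\qquad P_B\geq0 .\;}
\label{main}
\end{equation}
Both coefficients are positive, so no choice of moments or phases escapes the
bound. Equation (\ref{kl}) gives
\begin{equation}
|\mu_{12}|<4.1\times10^{-9}\mu_B,\qquad
\mu_3<2.6\times10^{-8}\mu_B\qquad(90\%\ {\rm CL}).
\label{lim1}
\end{equation}
At these values the flip probability is below $0.4\%$, so repeated collisions
are negligible.

The same calculation at 8.3 and 14 MeV gives $\langle A_w\rangle\simeq0.49$
and $0.43$, while $\langle q_w\rangle$ changes by less than 15\%. The plasma
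signal thus has nearly the undistorted $^8$B shape assumed in
Eq.~(\ref{kl}).

Our other approximations are the rounded solar profile, the use of $p_i$ at
one radius, Debye screening, and the neglect of Earth matter and of matter
effects on $\nu_3$. We estimate that each affects the coefficients by a few
per cent, and that together they affect the limits by less than 10\%. The
discarded electron collisions and heavy elements would raise $\tau$ by
roughly 15\%. Since $P_B=0$ when $B=0$, Eq.~(\ref{kl}) cannot give a
field-independent limit on $\mu_{12}$ appreciably better than
Eq.~(\ref{lim1}).

\subsection{Analysis for an arbitrary field outside the core}

Now let the field at $r>r_*$ have any strength and geometry. It may differ
from ray to ray and vary with time. This region contains more than 99\% of
the solar volume, including the whole convective zone. Inside $r_*$ the
profile is still free, but we keep the expansion in $\mu$.

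Fix one ray and one energy, and let $\varrho_*$ be the density matrix at
$r_*$. The outer field acts through some $6\times6$ unitary matrix $S$, so
\[
P=\Tr(S^\dagger WS\,\varrho_*) .
\]
The eigenvalues of $S^\dagger WS$ are $w_1>w_2>w_3$ and three zeros. Let
$\lambda_1\leq\dots\leq\lambda_6$ be those of $\varrho_*$. The trace of a
product of two Hermitian matrices is at least the sum obtained by pairing
their eigenvalues in opposite order \cite{mo}. Therefore, whatever $S$ is,
\begin{equation}
P\geq w_1\lambda_1+w_2\lambda_2+w_3\lambda_3 .
\label{trace}
\end{equation}

Collisions outside $r_*$, and hard collisions inside it, do not spoil this
bound. Their gain terms are positive matrices and can be dropped. Their loss
terms change the singular values of the propagator only by a relative amount
of order $\tau|\mu|^2/\mu_B^2$.

It remains to bound the three smallest eigenvalues. The matrix $\varrho_*$
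has the form (\ref{blocks}), with $G$ of order one, $C$ of order $\mu$, and
$F$ and $R$ of order $\mu^2$. All three $p_i$ are positive, so $G$ is
invertible. Degenerate perturbation theory then shows that, to order $\mu^2$,
$\lambda_{1,2,3}$ are the eigenvalues of
\[
R+(F-C^\dagger G^{-1}C).
\]
The bracket is the Schur complement of the positive matrix in
Eq.~(\ref{blocks}), and is therefore positive semidefinite. It follows that
each $\lambda_k$ is at least the $k$th smallest of the $R_j$.

In physical terms, the core populates all three neutrino states. A unitary
evolution cannot then fit the scattered population into those same three
states.

Let $x$ run over the six permutations of $(w_1,w_2,w_3)$. Equations
(\ref{trace}) and (\ref{R}) give, on each ray,
\[
P\geq\min_x\sum_jx_jR_j\geq\int ds_0\,f\int ds\,D\,\min_xh_x ,
\]
where the inner integral ends at $r_*$. The minimum is now taken point by
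point, so we may average over rays even though $S$ differs between them.

We bound the two coefficients in Eq.~(\ref{h}) separately. The coefficient
$A_x$ is smallest when $\{x_1,x_2\}=\{w_2,w_3\}$, which gives
\[
A_x\geq0.159-0.115\,|\cos2\omega| .
\]
If $x_3=w_3$, Eq.~(\ref{q}) gives
\[
q_x\geq0.0215-0.011\sqrt{0.811+0.610\,|\cos2\omega|}.
\]
For the other permutations, Eq.~(\ref{Q}) gives $q_x\geq w_2p_1=0.024$, so
the last inequality holds for them as well.

By Eq.~(\ref{taustar}) and the Cauchy--Schwarz inequality,
$\langle|\cos2\omega|\rangle_*\leq0.43$. The averages of the two coefficients
are then at least $0.109$ and $0.010$. Multiplying by $\tau_*$, we obtain for
every outer field
\begin{equation}
\boxed{\;P\geq2.7\times10^{11}\,\frac{|\mu_{12}|^2}{\mu_B^2}
+2.5\times10^{10}\,\frac{\mu_3^2}{\mu_B^2}\;}
\label{main2}
\end{equation}
and hence
\begin{equation}
|\mu_{12}|<1.2\times10^{-8}\mu_B,\qquad
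\mu_3<3.8\times10^{-8}\mu_B\qquad(90\%\ {\rm CL}).
\label{lim2}
\end{equation}
At these values the $R_j$ are at most about $4\times10^{-3}$. This is well
below the smallest neutrino population $p_3$, as the argument requires. The
one case left uncovered is a field inside $0.2R_\odot$ strong enough to make
precession there nonperturbative.

\section{Two models for the solar magnetic field}

Consider first a smooth field with transverse strength $B$ at the production
point. Equation (2.41) of Ref.~\cite{amm}, evaluated there at 12 MeV, reads
\[
P_B\simeq1.1\times10^{6}\,(B/{\rm G})^2\,|\mu_{12}|^2/\mu_B^2 .
\]
When only $\mu_{12}$ is present, adding this to the plasma term gives
\begin{equation}
|\mu_{12}|<\frac{4.1\times10^{-9}\,\mu_B}{\sqrt{1+(B/1.4\ {\rm kG})^2}} .
\label{comb}
\end{equation}
This tends to the precession limit at large $B$ and stays finite at $B=0$.

When instead $\mu_{12}=0$, Eq.~(2.40) of Ref.~\cite{amm} gives at 10 MeV
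\[
P_B\leq\sin^2\theta_{13}\cos^2\theta_{13}
\left(\frac{2E\mu_3B}{\Delta m^2_{31}}\right)^2
=46\,(B/{\rm G})^2\,\frac{\mu_3^2}{\mu_B^2}.
\]
For these two moments the plasma term is the larger one up to at least 30 kG.

Table \ref{comp} compares the limits. It includes $B=600$ G, the upper bound
from the stability of toroidal fields in the radiative zone quoted in
Ref.~\cite{amm}. If that bound applies in the core, collisions are the main
source of antineutrinos there, and the precession formula alone
underestimates their flux.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline
&\multicolumn{2}{c}{$|\mu_{12}|/\mu_B$}&\multicolumn{2}{c}{$\mu_3/\mu_B$}\\
$B$&precession&this work&precession&this work\\
\hline
0&none&$4.1\times10^{-9}$&none&$2.6\times10^{-8}$\\
100 G&$5.6\times10^{-8}$&$4.1\times10^{-9}$&$8.7\times10^{-6}$&$2.6\times10^{-8}$\\
600 G&$9.4\times10^{-9}$&$3.8\times10^{-9}$&$1.5\times10^{-6}$&$2.6\times10^{-8}$\\
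10 kG&$5.6\times10^{-10}$&$5.6\times10^{-10}$&$8.7\times10^{-8}$&$2.6\times10^{-8}$\\
\hline
\end{tabular}
\caption{Upper limits (90\% CL) from Eq.~(\ref{kl}) for a smooth core field.
The precession columns use the formulas of Ref.~\cite{amm}, with the most
favorable direction of $\mathbf m$.}
\label{comp}
\end{table}

Consider next the chaotic layer of Ref.~\cite{source}, with width $\Delta r$
and correlation length $L_0$. For weak conversion its flip probability is
$\frac23\mu^2\langle B^2\rangle L_0\Delta r$. This white-noise expression
requires $L_0$ to be small compared with $2E/\Delta m^2_{21}\simeq50$ km. For
larger $L_0$ the result depends on the small-scale spectrum of the field
\cite{miranda,friedland}.

The plasma satisfies the white-noise condition, and Eq.~(\ref{D}) gives its
strength in place of the unknown $\frac23\langle B^2\rangle L_0$. A strong
turbulent field would produce many more antineutrinos than the plasma does.
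The limits of Refs.~\cite{source,miranda} are accordingly much tighter than
ours when their assumptions hold. Equation (\ref{lim2}) holds for all values
of $\langle B^2\rangle$ and $L_0$ in the layer and for any spectrum.

\section{Conclusions}

Majorana transition moments imply a minimum flux of solar antineutrinos,
produced by the Coulomb field of the plasma and calculable from the solar
model. At second order in the moments, precession in a macroscopic field only
adds to it. The KamLAND limit on $\mu B$ thereby becomes a limit on all three
moments: $|\mu_{12}|<4.1\times10^{-9}\mu_B$ and
$(|\mu_{13}|^2+|\mu_{23}|^2)^{1/2}<2.6\times10^{-8}\mu_B$ at 90\% CL. An
arbitrary field outside $0.2R_\odot$, treated to all orders, weakens these
limits by less than a factor of three.

To our knowledge these are the first limits on the moments from solar
antineutrinos that need no assumed value of the solar magnetic field. They
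improve on the published smooth-field formula for $\mu_{12}$ when the core
field is below a few kG, and for $\mu_{13}$ and $\mu_{23}$ when it is below
about 30 kG.

The improvement is confined to the antineutrino method. The limits from
electron recoils, about $6\times10^{-12}\mu_B$ \cite{xenon}, and from red
giants, about $1.2\times10^{-12}\mu_B$ \cite{cr}, are stronger by roughly
three orders of magnitude or more. Our limits scale as $\sqrt P$, so
foreseeable antineutrino data will not close that gap.

\begin{thebibliography}{99}
\bibitem{kl26} D. Chernyak et al.\ (KamLAND), arXiv:2606.29381.
\bibitem{sfp} J. Schechter and J.W.F. Valle, Phys. Rev. D 24 (1981) 1883;
C.S. Lim and W.J. Marciano, Phys. Rev. D 37 (1988) 1368;
E.Kh. Akhmedov, Phys. Lett. B 213 (1988) 64.
\bibitem{source} E. Torrente-Lujan, hep-ph/0302082.
\bibitem{borexino} M. Agostini et al.\ (Borexino), arXiv:1909.02422.
\bibitem{kl22} S. Abe et al.\ (KamLAND), Astrophys. J. 925 (2022) 14.
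\bibitem{miranda} O.G. Miranda, T.I. Rashba, A.I. Rez and J.W.F. Valle,
hep-ph/0311014 and hep-ph/0406066.
\bibitem{friedland} A. Friedland, hep-ph/0505165.
\bibitem{amm} E. Akhmedov and P. Mart\'{\i}nez-Mirav\'e, arXiv:2207.04516.
\bibitem{ap} E.Kh. Akhmedov and J. Pulido, hep-ph/0209192.
\bibitem{recent} P. Bakhti, S. Jana, C.-F. Kong, S. Shin and S. Yun,
arXiv:2609.14446; C.V. Ventura and S.J. Panibra Churata, arXiv:2601.03502.
\bibitem{ve} P. Vogel and J. Engel, Phys. Rev. D 39 (1989) 3378.
\bibitem{cp} R.B. Clark and R.D. Pedigo, Phys. Rev. D 8 (1973) 2261.
\bibitem{bm} R. Barbieri and R.N. Mohapatra, Phys. Rev. Lett. 61 (1988) 27.
\bibitem{elmfors} P. Elmfors, K. Enqvist, G. Raffelt and G. Sigl,
Nucl. Phys. B 503 (1997) 3.
\bibitem{raffelt} G.G. Raffelt, Phys. Rev. D 33 (1986) 897.
\bibitem{lb} F.N. Loreti and A.B. Balantekin, Phys. Rev. D 50 (1994) 4762.
\bibitem{ssm} J.N. Bahcall, M.H. Pinsonneault and S. Basu,
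Astrophys. J. 555 (2001) 990.
\bibitem{mo} A.W. Marshall, I. Olkin and B.C. Arnold, {\it Inequalities:
Theory of Majorization and Its Applications}, 2nd ed., Springer (2011),
Chapter 9.
\bibitem{xenon} E. Aprile et al.\ (XENON), Phys. Rev. Lett. 129 (2022) 161805.
\bibitem{cr} F. Capozzi and G. Raffelt, Phys. Rev. D 102 (2020) 083007.
\end{thebibliography}

\end{document}
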